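\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\OO}{(\overline{\overline{\Omega}})}
\DeclareMathOperator{\Ad}{Ad}
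\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Repart}{Re}
\DeclareMathOperator{\Impart}{Im}

\begin{document}
\begin{center}
{\Large\bf Continuity and discontinuity of convolution\\[2mm]
actions on analytic vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $G$ be a connected Lie group and $\cA(G)$ the convolution algebra of superdecaying analytic functions of Gimperlein, Kr\"otz and Schlichtkrull. It acts on each F-representation~$E$, with values in the space $E^\omega$ of analytic vectors. Gl\"ockner asked whether the maps $\cA(G)\times E\to E^\omega$, $\cA(G)\times E^\omega\to E^\omega$ and $\cA(G)\times\cA(G)\to\cA(G)$ are always continuous. We answer the three questions for every~$G$. The first map is continuous for all~$E$ only if $G$ is trivial. The second is continuous for all~$E$ if and only if the third is continuous, and this happens if and only if the Lie algebra of~$G$ is compact. For a given module, the first map is continuous exactly when the inductive and projective topologies of $E^\omega$ agree. This holds whenever $E$ has Vogt's property~$\OO$, and for $G\neq\{1\}$ this property is also necessary for the modules $C_0(G,F)$.
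\end{abstract}
{\footnotesize {\em Classification}: 22D15, 22E45 (Primary); 22E30, 46A13, 46A63, 46E25.}\\[6mm]
{\bf\large Introduction and statement of results}\\[3mm]
This paper determines when the analytic convolution algebra of a Lie group multiplies and acts continuously. We fix a connected, finite-dimensional real Lie group~$G$ and an inner product on its Lie algebra~$\cg$. It defines a left invariant Riemannian metric, whose volume $dg$ is a left Haar measure. Let $d(g)$ be the distance from $g$ to~$1$.

Let $\pi$ be a continuous linear action of $G$ on a complex Hausdorff locally convex space~$E$. A continuous seminorm $p$ is \emph{$G$-continuous} if the action $G\times(E,p)\to(E,p)$ is continuous. We call $E$ a \emph{module} if it is sequentially complete and such seminorms define its topology. These are the sequentially complete proto-Banach $G$-modules of~\cite{Glo}. The metrizable ones are the F-representations of~\cite{GKS}.

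Let $\wt E_n$ consist of those $v\in E$ for which $X\mapsto\pi(\exp X)v$ extends holomorphically from the ball $|X|<1/n$ in $\cg$ to the corresponding ball in~$\cg_\C$. It carries the topology of compact convergence of the extensions. The space of \emph{analytic vectors} is the locally convex direct limit $E^\omega=\varinjlim\wt E_n$. If $G\sub G_\C$, this is the topology used in \cite{GKS} and \cite{Glo}, by \cite[Lemmas 3.2 and 3.3]{GKS}. We do not assume that $G\sub G_\C$.

Let $\cR(G)$ be the Fr\'echet space of continuous functions $\gamma\colon G\to\C$ with
\[
\|\gamma\|_N:=\sup_{g\in G}|\gamma(g)|e^{Nd(g)}<\infty\quad\mbox{for all $N\in\N_0$.}
\]
It is a module under left translation, $(\lambda(y)\gamma)(g):=\gamma(y^{-1}g)$, and $\cA(G):=\cR(G)^\omega$ is an algebra under convolution.\footnote{This is the algebra of \cite{GKS} and \cite{Glo}. In \cite{GKL}, the same symbol denotes the analytic vectors for the two-sided action. That algebra is not studied here.} Each module $E$ gives a bilinear map
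\[
\Pi\colon\cA(G)\times E\to E^\omega,\qquad \Pi(\gamma,v):=\int_G\gamma(g)\,\pi(g)v\,dg .
\]
Continuity of $\Pi$ and of convolution was asserted in \cite[Propositions 4.2\,(ii) and 4.6]{GKS}. Gl\"ockner~\cite{Glo} observed that the argument given there yields continuity only on the steps of the direct limit, and posed the following questions.

\head{Problem.} Which of these maps are continuous for all modules $E$, or at least for all F-representations?
\begin{itemize}
\item[(a)] $\Pi\colon\cA(G)\times E\to E^\omega$;
\item[(b)] $\Pi\colon\cA(G)\times E^\omega\to E^\omega$;
\item[(c)] the convolution $\cA(G)\times\cA(G)\to\cA(G)$.
\end{itemize}
Assuming $G\sub G_\C$, he obtained two partial answers. The map (a) is continuous if $E$ has the countable neighbourhood property, i.e., if any countably many continuous seminorms are dominated by multiples of a single one \cite[Proposition~C]{Glo}. Among Fr\'echet spaces, this covers only the Banach spaces. The maps (b) and (c) are continuous if $\cg$ is \emph{compact}, i.e., admits an $\Ad(G)$-invariant inner product \cite[Proposition~D]{Glo}.

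To our knowledge, the remaining cases have stayed open. The corrigendum~\cite{COR} derives the main theorem of \cite{GKS} from weakened forms of several intermediate results, and records that the original forms are not known to be true. Recently, Gimperlein and Kr\"otz proved joint continuity of convolution for a different algebra, which consists of functions of double-exponential decay and has its own topology \cite[Proposition~A.2]{GK}.

\head{Results concerning the group}\\[2mm]
Our first theorem shows that Gl\"ockner's hypothesis on $\cg$ is necessary.

\head{Theorem A.} \emph{For a connected Lie group $G$, the following are equivalent:}
\begin{itemize}
\item[(i)] \emph{The Lie algebra $\cg$ is compact.}
\item[(ii)] \emph{$(\cA(G),*)$ is a topological algebra.}
\item[(iii)] \emph{$(\cA(G),*)$ is a locally multiplicatively convex algebra.}
\item[(iv)] \emph{$E^\omega$ is a topological $\cA(G)$-module for each module $E$.}
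\end{itemize}
Here ``topological'' means that the multiplication is jointly continuous. Thus convolution on $\cA(G)$ is discontinuous for ${\rm SL}_2(\R)$, the $ax+b$-group, the Heisenberg group and the motion group of the plane.

\head{Results concerning the module}\\[2mm]
For a $G$-continuous seminorm $q$, the Hausdorff completion $E_q$ of $(E,q)$ is a Banach module. Let $\cO_{pr}$ be the initial topology on $E^\omega$ with respect to all of the natural maps $E^\omega\to(E_q)^\omega$. It is coarser than or equal to the direct limit topology, which is always meant unless we say otherwise.

\head{Theorem B.} \emph{For each module $E$, the map}
\begin{equation}\label{prcont}
\Pi\colon(\cA(G),\cO_{pr})\times E\to(E^\omega,\cO_{pr})
\end{equation}
\emph{is continuous. Moreover, the following are equivalent:}
\begin{itemize}
\item[(i)] \emph{$\Pi\colon\cA(G)\times E\to E^\omega$ is continuous.}
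\item[(ii)] \emph{The direct limit topology on $E^\omega$ equals $\cO_{pr}$.}
\end{itemize}
Hence the continuity assertions of \cite{GKS} quoted above hold for all $G$ and~$E$ once $\cO_{pr}$ is used on both $\cA(G)$ and $E^\omega$.

There is a sufficient condition for (i) which involves only the underlying locally convex space. Write $B^p:=\{v\colon p(v)\leq1\}$. We say that a locally convex space has \emph{property $\OO$} if, for each sequence $p_1\leq p_2\leq\cdots$ of continuous seminorms, there is a continuous seminorm $q$ such that
\begin{equation}\label{omega}
(\forall m\in\N)(\forall\theta>0)(\exists C>0)(\forall t\geq1)\quad
B^q\sub t^{-1}B^{p_1}+Ct^\theta B^{p_m}.
\end{equation}
For Fr\'echet spaces, this is the invariant of that name due to Vogt~\cite{Vog}. Its relevance for vector-valued real analytic functions is known from work of Bonet and Doma\'nski~\cite{BD}. The weaker property $(\Omega)$ is studied for spaces of smooth vectors in~\cite{DHV}.

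\head{Theorem C.} \emph{If a module $E$ has property $\OO$, then $\Pi\colon\cA(G)\times E\to E^\omega$ is continuous, and hence $E^\omega$ is a topological $\cA(G)$-module.}

\head{Remark 1.} The countable neighbourhood property gives (\ref{omega}) even with $\theta=0$, so Theorem~C contains \cite[Proposition~C]{Glo}. Every product of Banach spaces also has $\OO$: split off the finitely many coordinates on which $p_1$ depends. Another example is the nuclear Fr\'echet space of all sequences $x$ with $\sum_j|x_j|\exp(-j^{1/n})<\infty$ for each $n\in\N$. If $p_1$ is its $n$th norm, let $q$ be the next one, and for large $t$ cut $x$ at the index $(2\log t)^n$.

\medskip
The hypothesis of Theorem~C is sharp in the following sense. For a sequentially complete locally convex space $F$, let $C_0(G,F)$ be the space of continuous maps $G\to F$ vanishing at infinity. With the topology of uniform convergence and the action by left translation, it is a module.

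\head{Theorem D.} \emph{Let $G\neq\{1\}$ and $E=C_0(G,F)$.}
\begin{itemize}
\item[(i)] \emph{$\Pi\colon\cA(G)\times E\to E^\omega$ is continuous if and only if $E$ has property $\OO$, if and only if $F$ has property $\OO$.}
\item[(ii)] \emph{$E^\omega$ is a topological $\cA(G)$-module if and only if $\cg$ is compact or $F$ has property $\OO$.}
\item[(iii)] \emph{The convolution $\cA(G)\times\cR(G)\to\cA(G)$ is continuous if and only if $G$ is compact.}
\end{itemize}
Taking for $F$ the space $s$ of rapidly decreasing sequences, we see that part~(a) of the Problem has a negative answer even for the circle group.

\head{Corollary E.} \emph{For each $G\neq\{1\}$, the map $\Pi\colon\cA(G)\times E\to E^\omega$ is discontinuous for the F-representation $E=C_0(G,s)$. Moreover, $E$ is a closed submodule of an F-representation $H$ such that the inclusion $E^\omega\to H^\omega$ is not a topological embedding.}

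\head{Remark 2.} The last assertion disproves the topological part of \cite[Lemma~3.6\,(i)]{GKS}. Note that $\OO$ is not necessary for the continuity of (a) for each single module, as trivial actions show; the exact condition is that of Theorem~B. We do not give an analogous criterion for the map (b) and a single arbitrary module.

\medskip
The main tool taken from the literature is the factorization of analytic vectors due to Gimperlein, Kr\"otz and Lienau~\cite{GKL}. We use it to turn continuity of $\Pi$ into estimates on $E^\omega$ in which one seminorm of $E$ must serve for all radii of analyticity, or for all translates. These estimates are then tested on high pointwise powers of a single function. Section~\ref{secprel} collects the preliminaries, whose proofs are in the appendix. The later sections prove the results in the order stated.

\head{Basic notations.} We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. A \emph{morphism} of modules is a continuous linear $G$-equivariant map. Seminorms on $E$ are called $p,q$, and seminorms on spaces of analytic vectors $P,Q,W$. The value of a constant $C$ may change from line to line.

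\section{Preliminaries for Theorems A--D}\label{secprel}

\begin{numba}\label{growth}
We use the following facts from \cite{Gar} (see also \cite[\S\S2.1, 4.1]{GKS}). The function $d$ is subadditive, $d(g^{-1})=d(g)$, and the sets $\{d\leq R\}$ are compact. The function $e^{-Nd}$ is integrable for large~$N$. Each $G$-continuous seminorm satisfies $p(\pi(g)v)\leq Ce^{cd(g)}p(v)$ for some $C,c$. Hence there are $C_p>0$ and $N_p\in\N$ with
\begin{equation}\label{basic}
p(\Pi(\gamma,v))\leq C_p\|\gamma\|_{N_p}\,p(v)\quad\mbox{for $\gamma\in\cR(G)$, $v\in E$.}
\end{equation}
We have $\pi(y)\Pi(\gamma,v)=\Pi(\lambda(y)\gamma,v)$ and $\Pi(\gamma,\Pi(\eta,v))=\Pi(\gamma*\eta,v)$. Every continuous seminorm on a module is dominated by a $G$-continuous one.
\end{numba}

\begin{numba}
For a smooth vector $v\in E^\infty$ and $X\in\cg$, put $Xv:=\frac{d}{dt}\big|_{t=0}\pi(\exp tX)v$. Then
\begin{equation}\label{adj}
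X\pi(y)v=\pi(y)(\Ad(y)^{-1}X)v\quad\mbox{for $y\in G$.}
\end{equation}
Following Nelson \cite{Nel} and Goodman \cite{Goo}, we set, for $r>0$,
\[
p^{(k)}(v):=\sup_{|Y_1|,\ldots,|Y_k|\leq1}p(Y_1\cdots Y_kv),\qquad
\|v\|_{r,p}:=\sum_{k=0}^\infty\frac{r^k}{k!}\,p^{(k)}(v).
\]
Let $E[r]$ be the space of all $v\in E^\infty$ with $\|v\|_{r,p}<\infty$ for every continuous seminorm $p$, topologized by these seminorms. Like $E^\infty$, it is sequentially complete.
\end{numba}

\begin{la}\label{steps}
$E^\omega=\varinjlim_{r\to0}E[r]$ as a locally convex space. Thus a seminorm $P$ on $E^\omega$ is continuous if and only if, for each $r>0$, there is a $G$-continuous seminorm $p$ with $P\leq\|.\|_{r,p}$ on $E[r]$.
\end{la}

\begin{numba}
For $E=\cR(G)$ and $p=\|.\|_N$, we write $\cA[r]$ and $\|.\|_{r,N}$. Here $(X\gamma)(g)=\frac{d}{dt}\big|_{t=0}\gamma(\exp(-tX)g)$, and $\cA[r]$ consists of all smooth functions for which each $\|\gamma\|_{r,N}$ is finite. The expression $\|\gamma\|_{r,N}\in[0,\infty]$ makes sense for every smooth function, and the Leibniz rule gives
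\begin{equation}\label{leib}
\|\gamma\eta\|_{r,N}\leq\|\gamma\|_{r,N}\|\eta\|_{r,0}
\end{equation}
for pointwise products. Powers of functions are always pointwise powers.

A morphism $T\colon E\to H$ maps $E[r]$ continuously into $H[r]$, and
\begin{equation}\label{morph}
q\circ T\leq p\quad\Longrightarrow\quad\|Tv\|_{r,q}\leq\|v\|_{r,p}\quad\mbox{for all $r>0$, $v\in E[r]$.}
\end{equation}
Two cases will be used repeatedly. The morphism $\Pi(.,v)$ satisfies
\begin{equation}\label{stepcont}
\|\Pi(\gamma,v)\|_{r,p}\leq C_p\|\gamma\|_{r,N_p}\,p(v),
\end{equation}
where $C_p$ and $N_p$ do not depend on $r$. The right translation $\tau_x\gamma:=\gamma(\,\cdot\,x^{-1})$ is a morphism of $\cR(G)$ with
\begin{equation}\label{right}
\|\tau_x\gamma\|_N\leq e^{Nd(x)}\|\gamma\|_N .
\end{equation}
\end{numba}

\begin{numba}
Let $(X_j)$ be an orthonormal basis of $\cg$ and
\[
\Delta:=-\sum_jX_j^2+\sum_j\tr(\ad X_j)X_j\in U(\cg).
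\]
The corresponding left invariant operator $\wt\Delta$ is the non-negative Laplace--Beltrami operator of~$G$. It is essentially self-adjoint on $C_c^\infty(G)\sub L^2(G)$; let $L$ be the square root of its closure. For $c>0$, let $\cF_c$ be the Fr\'echet space of even entire functions $f$ with
\[
|f|_{c,N}:=\sup_{|\Impart z|\leq N}|f(z)|e^{c|\Repart z|}<\infty\quad\mbox{for all $N\in\N$.}
\]
For $f\in\cF_c$, all operators $L^{2j}f(L)$ are bounded, so $f(L)$ has a smooth integral kernel. This kernel is left invariant and symmetric. Hence
\[
f(L)u=u*\kappa_f\quad\mbox{for $u\in C_c^\infty(G)$,}
\]
where $\kappa_f$ is smooth and $\kappa_f(g^{-1})=\kappa_f(g)$. For $e_t(z):=e^{-tz^2}$ with $t>0$, we obtain the heat kernel $h_t:=\kappa_{e_t}$.
\end{numba}

The next two lemmas are essentially due to Gimperlein, Kr\"otz and Lienau \cite[\S\S4--5]{GKL}, who build on~\cite{CGT}. We prove them in the appendix because we need the uniformity stated here.

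\begin{la}\label{kernel}
Let $E$ be a module, $c>0$ and $f,f_1,f_2\in\cF_c$.
\begin{itemize}
\item[\rm(a)] There is $\rho(c)>0$ such that $f\mapsto\kappa_f$ is a continuous linear map $\cF_c\to\cA[\rho(c)]$.
\item[\rm(b)] $\kappa_{f_1f_2}=\kappa_{f_1}*\kappa_{f_2}$, and $\Pi(\kappa_f,\Delta v)=\Pi(\kappa_{z^2f},v)$ for $v\in E^\infty$.
\item[\rm(c)] As $t\to0$, we have $h_t*\kappa_f\to\kappa_f$ in $\cA(G)$, and $\Pi(h_t,v)\to v$ in $E$ for each $v\in E$.
\end{itemize}
\end{la}

\begin{la}\label{factor}
For each $r\in\,]0,1]$, there are $\ve>0$ and $f_1,f_2\in\cF_\ve$ such that the following holds with $\alpha_r:=\kappa_{f_1}$ and $\beta_r:=\kappa_{f_2}$. For every module $E$ and $v\in E[r]$, the series
\[
\cC_rv:=\sum_{j=0}^\infty\frac{\ve^{2j}}{(2j)!}\,\Delta^jv
\]
converges in $E[r/4]$, we have $\|\cC_rv\|_{r/4,p}\leq4\|v\|_{r,p}$ for all $p$, and
\begin{equation}\label{fact}
v=\Pi(\alpha_r,\cC_rv)+\Pi(\beta_r,v).
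\end{equation}
\end{la}

Finally, $\cA(G)$ contains local coordinates at the identity.

\begin{la}\label{coord}
There are $r_0\in\,]0,1]$ and an $\R$-linear map $\cg\to\cA[r_0]$, $Y\mapsto\phi_Y$, such that $\phi_Y$ is real-valued, $\phi_Y(1)=0$ and $(X\phi_Y)(1)=\langle X,Y\rangle$ for all $X,Y\in\cg$.
\end{la}

We fix $r_0$ and the functions $\phi_Y$ from now on.

\section{Proof of Theorem A}

The point of the following lemma is that $q$ does not depend on~$y$.

\begin{la}\label{transl}
Let $E$ be a module such that $E^\omega$ is a topological $\cA(G)$-module. For each continuous seminorm $P$ on $E^\omega$, there are a $G$-continuous seminorm $q$ on $E$ and constants $C_y$ such that
\[
P(\pi(y)v)\leq C_y\|v\|_{r_0,q}\quad\mbox{for all $y\in G$, $v\in E[r_0]$.}
\]
\end{la}
\begin{proof}
There are continuous seminorms $W$ on $\cA(G)$ and $Q$ on $E^\omega$ with $P(\Pi(\gamma,v))\leq W(\gamma)Q(v)$. Choose $q$ with $Q\leq\|.\|_{r_0/4,q}$ on $E[r_0/4]$. Applying $\pi(y)$ to (\ref{fact}), we get
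\[
\pi(y)v=\Pi(\lambda(y)\alpha_{r_0},\cC_{r_0}v)+\Pi(\lambda(y)\beta_{r_0},v).
\]
As $\cA(G)$ is invariant under $\lambda(y)$, we can take $C_y:=4W(\lambda(y)\alpha_{r_0})+W(\lambda(y)\beta_{r_0})$.
\end{proof}

\noindent{\bf Proof of Theorem A.} (ii)$\Rightarrow$(i). We may assume that $G$ is not compact. For $\gamma\in\cA(G)$, set
\[
P(\gamma):=\sup\Big\{\frac{|(X^k\gamma)(g)|}{k!}\colon X\in\cg,\ |X|\leq1,\ g\in G,\ k\in\N_0,\ k\leq d(g)\Big\}.
\]
Given $r>0$, choose $N\in\N$ with $re^N\geq1$. For $\gamma\in\cA[r]$, each term in the supremum is at most $r^{-k}e^{-Nd(g)}\|\gamma\|_{r,N}\leq\|\gamma\|_{r,N}$. Thus $P$ is a continuous seminorm on $\cA(G)$. Lemma~\ref{transl}, applied to $E=\cR(G)$, gives a single $N\in\N$ and constants $C_y$ such that
\begin{equation}\label{oneN}
P(\lambda(y)\eta)\leq C_y\|\eta\|_{r_0,N}\quad\mbox{for all $y\in G$, $\eta\in\cA[r_0]$.}
\end{equation}
Let $A:=\sup_{|Y|=1}\|\phi_Y\|_{r_0,N}<\infty$.

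Fix $y\in G$ and a unit vector $X\in\cg$. Put $Z:=\Ad(y)^{-1}X$ and $Y:=Z/|Z|$. As $G$ is connected and non-compact, for each $k\in\N$ there is $g_k\in G$ with $d(g_k)=k$. Let
\[
x_k:=y^{-1}g_k\quad\mbox{and}\quad\eta_k:=\tau_{x_k}(\phi_Y^k)\in\cA[r_0].
\]
By (\ref{leib}), (\ref{morph}) and (\ref{right}), we have $\|\eta_k\|_{r_0,N}\leq e^{Nd(y)}e^{Nk}A^k$. On the other hand, (\ref{adj}) and $\phi_Y(1)=0$ give
\[
(X^k\lambda(y)\eta_k)(g_k)=(Z^k\eta_k)(x_k)=(Z^k(\phi_Y^k))(1)=k!\,\langle Z,Y\rangle^k=k!\,|Z|^k.
\]
Hence (\ref{oneN}) yields
\[
|Z|^k\leq P(\lambda(y)\eta_k)\leq C_ye^{Nd(y)}(Ae^N)^k.
\]
Take $k$th roots and let $k\to\infty$. The constants depending on $y$ disappear, and we obtain $|\Ad(y)^{-1}X|\leq Ae^N$. Thus $\Ad(G)$ is a bounded subgroup of ${\rm GL}(\cg)$. Its closure is a compact group and therefore preserves an inner product. So $\cg$ is compact.

(i)$\Rightarrow$(iv). A connected Lie group with compact Lie algebra is the direct product of a compact group and a vector group. Hence $G\sub G_\C$, and (iv) is the statement of \cite[Proposition~D]{Glo}.

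(i)$\Rightarrow$(iii). We adapt the idea of that proposition. The locally convex space $\cA(G)$ does not depend on the inner product on $\cg$, so we take the latter $\Ad(G)$-invariant. The increasing norms
\[
\nu_n(\gamma):=n\Big(\|\gamma\|_n+\int_G|\gamma(g)|e^{nd(g)}\,dg\Big)\qquad(n\in\N)
\]
are continuous on $\cR(G)$, and each continuous seminorm is dominated by one of them. Since $\nu_n(\lambda(g)\eta)\leq e^{nd(g)}\nu_n(\eta)$, they are submultiplicative for convolution. Moreover,
\begin{equation}\label{twoest}
\|\gamma*\eta\|_{r,\nu_n}\leq\|\gamma\|_{r,\nu_n}\nu_n(\eta)\quad\mbox{and}\quad
\|\gamma*\eta\|_{r,\nu_n}\leq\nu_n(\gamma)\|\eta\|_{r,\nu_n}.
\end{equation}
The first estimate is a case of (\ref{morph}). For the second, differentiate $\gamma*\eta=\int_G\gamma(g)\lambda(g)\eta\,dg$ under the integral and use (\ref{adj}), where $\Ad(g)$ is now an isometry.

Given a convex $0$-neighbourhood $V\sub\cA(G)$, choose $n_1\leq n_2\leq\cdots$ with
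\[
U_i:=\{\gamma\in\cA[1/i]\colon\|\gamma\|_{1/i,\nu_{n_i}}\leq1\}\sub V.
\]
By (\ref{twoest}), $U_i*U_j\sub U_{\min\{i,j\}}$. The convex hull $U$ of $\bigcup_iU_i$ is therefore an absolutely convex $0$-neighbourhood with $U*U\sub U\sub V$.

Finally, (iii) implies (ii), and so does (iv), applied to $E=\cR(G)$.\Punkt

\section{Proof of Theorem B}\label{secB}

Let $\iota_q\colon E\to E_q$ be the natural morphism. We denote the norm of $E_q$ by $q$ as well.

To see that (\ref{prcont}) is continuous, fix $q$ and a continuous seminorm $Q$ on $(E_q)^\omega$. Let $H$ be the Banach module obtained by completing $(\cR(G),\|.\|_{N_q})$. By (\ref{basic}), $\Pi$ induces a bounded bilinear map $\overline\Pi\colon H\times E_q\to E_q$, and each $\overline\Pi(.,u)$ is a morphism. For $\gamma\in H^\omega$, put
\[
W(\gamma):=\sup\{Q(\overline\Pi(\gamma,u))\colon u\in E_q,\ q(u)\leq1\}.
\]
On $E_q[r]$, the seminorm $Q$ is bounded by a multiple of $\|.\|_{r,q}$. By (\ref{morph}), $W$ is therefore bounded on $H[r]$ by a multiple of the norm of $H[r]$. Hence $W$ is a continuous seminorm on $H^\omega$, and $Q(\iota_q\Pi(\gamma,v))\leq W(\gamma)q(v)$. This proves the first assertion.

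We now show that (i) and (ii) are both equivalent to the following condition:
\begin{itemize}
\item[(iii)] \emph{For each continuous seminorm $P$ on $E^\omega$, there are a $G$-continuous seminorm $q$ on $E$ and constants $K_r$ such that $P\leq K_r\|.\|_{r,q}$ on $E[r]$ for all $r\in\,]0,1]$.}
\end{itemize}

(ii)$\Rightarrow$(iii). By (ii), $P$ is dominated by a finite sum of seminorms $Q_j\circ\iota_{q_j}$ with $Q_j$ continuous on $(E_{q_j})^\omega$. Take $q:=\sum_jq_j$.

(iii)$\Rightarrow$(i). Given $P$, take $q$ as in (iii) and put $W(\gamma):=\sup\{P(\Pi(\gamma,v))\colon v\in B^q\}$. By (\ref{stepcont}), $W\leq K_rC_q\|.\|_{r,N_q}$ on $\cA[r]$. Thus $W$ is a continuous seminorm on $\cA(G)$, and $P(\Pi(\gamma,v))\leq W(\gamma)q(v)$.

(i)$\Rightarrow$(ii). Let $P$ be a continuous seminorm on $E^\omega$. There are a continuous seminorm $W$ on $\cA(G)$ and a $G$-continuous seminorm $q$ with $P(\Pi(\gamma,v))\leq W(\gamma)q(v)$. Let $J\colon E^\omega\to M$ be the natural map into the Hausdorff completion $M$ of $(E^\omega,P)$. Then $J\circ\Pi$ induces a bilinear map
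\[
\mu\colon\cA(G)\times E_q\to M,\qquad\mu(\gamma,\iota_qv)=J\Pi(\gamma,v),\qquad\|\mu(\gamma,u)\|\leq W(\gamma)q(u).
\]
For $\gamma,\eta\in\cA(G)$, the identity $\mu(\gamma,\Pi(\eta,u))=\mu(\gamma*\eta,u)$ holds for $u\in\iota_q(E)$, and by density for all $u\in E_q$. If $u\in E_q[r]$ with $r\leq1$, we apply Lemma~\ref{factor} in the module $E_q$ and obtain
\[
\mu(h_t,u)=\mu(h_t*\alpha_r,\cC_ru)+\mu(h_t*\beta_r,u).
\]
By Lemma~\ref{kernel}\,(c), the limit
\begin{equation}\label{limit}
\Phi(u):=\lim_{t\to0}\mu(h_t,u)=\mu(\alpha_r,\cC_ru)+\mu(\beta_r,u)
\end{equation}
exists. The first expression does not involve $r$, so it defines a linear map $\Phi\colon(E_q)^\omega\to M$. The second shows that $\Phi$ is continuous on each $E_q[r]$, and hence continuous. For $v\in E[r]$, (\ref{limit}) and (\ref{fact}) give $\Phi(\iota_qv)=Jv$. Thus $P=\|\Phi\circ\iota_q\|$ is continuous for $\cO_{pr}$.\Punkt

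\section{Proof of Theorem C}

We first decompose a kernel into pieces which all have the same radius of analyticity $\rho(1)$.

\begin{la}\label{pieces}
Let $c>0$ and $f\in\cF_c$. There are $\gamma_j\in\cA[\rho(1)]\cap\cA[\rho(c/2)]$, for $j\in\N_0$, such that
\begin{itemize}
\item[\rm(a)] the sequence $(e^{-j}\gamma_j)$ is bounded in $\cA[\rho(1)]$;
\item[\rm(b)] the sequence $(e^{cj/2}\gamma_j)$ is bounded in $\cA[\rho(c/2)]$, and $\kappa_f=\sum_j\gamma_j$ in this space.
\end{itemize}
\end{la}
\begin{proof}
With $\sigma:=\int_\R e^{-s^2}ds$, the functions
\[
\chi_j(z):=\sigma^{-1}\int_{j\leq|s|<j+1}e^{-(z-s)^2}\,ds
\]
are even and entire, and $\sum_j\chi_j=1$. Write $x=|\Repart z|$. For $|\Impart z|\leq N$, the integrand has modulus at most $e^{N^2}e^{-(x-|s|)^2}$. For each $b>0$, we therefore have $|\chi_j(z)|\leq C_{N,b}\,e^{-b|x-j|}$ on this strip. Taking $b=1$ and $b=c/2$, we find
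\[
|f\chi_j|_{1,N}\leq C|f|_{c,N}\,e^j\quad\mbox{and}\quad|f\chi_j|_{c/2,N}\leq C|f|_{c,N}\,e^{-cj/2},
\]
with $C$ independent of $j$. In particular, $f=\sum_jf\chi_j$ in $\cF_{c/2}$. By Lemma~\ref{kernel}\,(a), the functions $\gamma_j:=\kappa_{f\chi_j}$ have the required properties.
\end{proof}

\noindent{\bf Proof of Theorem C.} We verify condition (iii) of Section~\ref{secB}. Let $P$ be a continuous seminorm on $E^\omega$, and $r_n:=\rho(1)/n$ for $n\in\N$. Choose $G$-continuous seminorms $p_1\leq p_2\leq\cdots$ with $P\leq\|.\|_{r_n,p_n}$ on $E[r_n]$. Let $q$ be as in (\ref{omega}). After enlarging $q$, we may assume that it is $G$-continuous. We claim that
\begin{equation}\label{claim}
\sup_{v\in B^q}P(\Pi(\kappa_f,v))<\infty\quad\mbox{for all $c>0$, $f\in\cF_c$.}
\end{equation}
Take $\gamma_j$ as in Lemma~\ref{pieces}, and $m$ with $r_m\leq\rho(c/2)$. We apply (\ref{omega}) with $\theta=c/8$ and $t=e^{2j}$. Each $v\in B^q$ can then be written as $v=v_j'+v_j''$ with
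\[
p_1(v_j')\leq e^{-2j}\quad\mbox{and}\quad p_m(v_j'')\leq Ce^{cj/4}.
\]
Using (\ref{stepcont}) and Lemma~\ref{pieces}, we get
\[
P(\Pi(\gamma_j,v))\leq\|\Pi(\gamma_j,v_j')\|_{r_1,p_1}+\|\Pi(\gamma_j,v_j'')\|_{r_m,p_m}\leq C(e^{-j}+e^{-cj/4}),
\]
where $C$ depends neither on $j$ nor on $v$. As $\Pi(.,v)\colon\cA[r_m]\to E[r_m]$ is continuous, summation over $j$ proves (\ref{claim}).

In particular, (\ref{claim}) applies to the kernels $\alpha_r$ and $\beta_r$ for each $r\leq1$. By (\ref{fact}), there is thus a constant $K$, depending on $r$, such that
\[
P(v)\leq K\big(q(\cC_rv)+q(v)\big)\leq5K\|v\|_{r,q}\quad\mbox{for $v\in E[r]$.}
\]
Hence $\Pi$ is continuous. The last assertion follows because the inclusion $E^\omega\to E$ is continuous.\Punkt

\section{Proofs of Theorem D and Corollary E}

The decompositions required in (\ref{omega}) will be produced by difference operators. For $X\in\cg$ and $k\in\N$, define on each module
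\[
D_{X,k}:=\Big(\frac{\pi(\exp(X/k))-\pi(\exp(-X/k))}{2i}\Big)^k.
\]
These operators commute with morphisms. Let $S$ be the sum of $k$ independent, uniformly distributed signs $\pm1$, and ${\mathbb E}$ the expectation. Expanding the power gives
\begin{equation}\label{D1}
D_{X,k}={\mathbb E}\big[i^{-S}\pi(\exp(SX/k))\big].
\end{equation}
For smooth vectors $v$, the fundamental theorem of calculus also gives
\begin{equation}\label{D2}
D_{X,k}v=(2ik)^{-k}\int_{[-1,1]^k}\pi\Big(\exp\frac{(s_1+\cdots+s_k)X}{k}\Big)X^kv\;ds.
\end{equation}
Given $G$-continuous seminorms $p_1\leq p_2\leq\cdots$ on $E$, put
\begin{equation}\label{infconv}
P(v):=\inf\Big\{\sum_n\|v_n\|_{1/n,p_n}\colon v=\sum_nv_n\mbox{ (finite sum)},\ v_n\in E[1/n]\Big\}.
\end{equation}
By Lemma~\ref{steps}, this is a continuous seminorm on $E^\omega$.

\begin{la}\label{split}
Let $P$ be as in {\rm(\ref{infconv})}, $y\in G$, $X\in\cg$ and $m\in\N$. There is $C>0$ with the following property. If $k\in\N$, $v\in E^\omega$ and $P(\pi(y)v)<R$, then $D_{X,k}v=v'+v''$ with
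\[
p_1(v')\leq CR\,(m|\Ad(y)X|)^k\quad\mbox{and}\quad p_m(v'')\leq CR.
\]
\end{la}
\begin{proof}
Write $\pi(y)v=\sum_nv_n$ with $\sum_n\|v_n\|_{1/n,p_n}<R$. Put $w':=\sum_{n\leq m}v_n$ and $w'':=\sum_{n>m}v_n$. Then $\|w'\|_{1/m,p_1}<R$ and $p_m(w'')<R$. With $Y:=\Ad(y)X$, we have $D_{X,k}=\pi(y)^{-1}D_{Y,k}\pi(y)$. So we can take
\[
v':=\pi(y)^{-1}D_{Y,k}w'\quad\mbox{and}\quad v'':=\pi(y)^{-1}D_{Y,k}w''.
\]
Let $C$ bound the norms of the operators $\pi(y^{-1}\exp sY)$, $|s|\leq1$, with respect to $p_1$ and $p_m$. Then $p_m(v'')\leq CR$ by (\ref{D1}). By (\ref{D2}),
\[
p_1(v')\leq Ck^{-k}|Y|^kp_1^{(k)}(w')\leq Ck^{-k}|Y|^k\,k!\,m^kR\leq CR\,(m|Y|)^k.
\]
\end{proof}

For real $s$, let $i^s:=e^{s\log i}$ with the principal logarithm. Then $|i^s|=1$ and $|i^s-1|\leq2|s|$. For $0\neq X\in\cg$ and $k\in\N$, we consider the functions
\[
u_X:=i^{\,\phi_X/|X|^2}\quad\mbox{and}\quad\psi_{X,k}:=u_X^k-1.
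\]

\begin{la}\label{test}
Let $G\neq\{1\}$. There is $a>0$ such that the following holds for $0<|X|\leq a$ and $k\in\N$.
\begin{itemize}
\item[\rm(a)] $\psi_{X,k}\in\cA[r_0]$, and $\|\psi_{X,k}\|_{r,N}\leq k\,\|u_X-1\|_{r_0,N}\|u_X\|_{r,0}^k$ for all $r\leq r_0$ and $N\in\N_0$.
\item[\rm(b)] $\lim_{r\to0}\|u_X\|_{r,0}=1$, and $\sup_{|Y|=a}\|u_Y\|_{r_0,0}<\infty$.
\item[\rm(c)] $|(D_{X,k}\psi_{X,k})(1)|\geq\frac12$.
\end{itemize}
\end{la}
\begin{proof}
By (\ref{leib}), the exponential series for $u_X-1$ converges in $\cA[r_0]$, and $\|u_X\|_{r_0,0}\leq\exp(2\|\phi_X\|_{r_0,0}/|X|^2)$. As a function of $r\leq r_0$, $\|u_X\|_{r,0}$ is a convergent power series with constant term $\sup|u_X|=1$. This proves (b), for any~$a$. Part (a) follows from (\ref{leib}) and $\psi_{X,k}=(u_X-1)\sum_{j<k}u_X^j$.

By Lemma~\ref{coord} and Taylor's formula, there is $M>0$ such that
\[
\big|(\lambda(\exp sX)\phi_X)(1)-s|X|^2\big|\leq Ms^2|X|^3\quad\mbox{for all $X\in\cg$, $s\in\R$.}
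\]
Hence $(\lambda(\exp(SX/k))u_X^k)(1)=i^{\,S+\delta}$ with a real number $\delta=\delta(S)$ satisfying $|\delta|\leq M|X|S^2/k$. Since ${\mathbb E}[i^{-S}]=0$ and ${\mathbb E}[S^2]=k$, (\ref{D1}) yields
\[
|(D_{X,k}\psi_{X,k})(1)-1|=\big|{\mathbb E}[i^{\,\delta}-1]\big|\leq2M|X|.
\]
Thus (c) holds with $a:=1/(4M)$.
\end{proof}

All negative assertions of Theorem~D come from the next proposition.

\begin{prop}\label{key}
Let $G\neq\{1\}$ and let $E$ be a module. Assume one of the following:
\begin{itemize}
\item[\rm(I)] $\Pi\colon\cA(G)\times E\to E^\omega$ is continuous.
\item[\rm(II)] $\cg$ is not compact and $E^\omega$ is a topological $\cA(G)$-module.
\end{itemize}
Let $p_1\leq p_2\leq\cdots$ be $G$-continuous seminorms on $E$. Then there is a continuous seminorm $q$ on $E$ with the following property. For all $m\in\N$, $N\in\N_0$ and $\theta>0$, there are $C>0$ and functions $\varphi_t\in\cA(G)$, for $t\geq1$, such that $\varphi_t(1)=1$ and
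\begin{equation}\label{keyeq}
T\varphi_t\in t^{-1}B^{p_1}+Ct^\theta B^{p_m}
\end{equation}
for each morphism $T\colon\cR(G)\to E$ with $q\circ T\leq\|.\|_N$.
\end{prop}
\begin{proof}
Define $P$ by (\ref{infconv}). In case (I), take $q$ from condition (iii) of Section~\ref{secB}. In case (II), take $q$ from Lemma~\ref{transl}. Let $m$, $N$ and $\theta$ be given. For $T$ as in the statement, (\ref{morph}) gives $\|T\psi\|_{r,q}\leq\|\psi\|_{r,N}$.

We claim that there are $y\in G$, $X\in\cg$ with $0<|X|\leq a$, and $A,C_1>1$ such that
\begin{equation}\label{two}
m|\Ad(y)X|\leq A^{-1-1/\theta}\quad\mbox{and}\quad P(\pi(y)T\psi_{X,k})<C_1A^k
\end{equation}
for all $k\in\N$ and all such $T$.

In case (I), let $y:=1$ and $A:=2^{\theta/(1+\theta)}$, and choose $X$ with $0<|X|\leq\min\{a,\frac1{2m}\}$. Then the first inequality holds. By Lemma~\ref{test}\,(b), there is $r\leq r_0$ with $\|u_X\|_{r,0}<A$. Since $P(T\psi_{X,k})\leq K_r\|\psi_{X,k}\|_{r,N}$, Lemma~\ref{test}\,(a) gives the second inequality.

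In case (II), first fix $A>\sup_{|Y|=a}\|u_Y\|_{r_0,0}$. As $\cg$ is not compact, the norms $\|\Ad(y)^{-1}\|$ are unbounded. We can therefore choose $y$ and $X$ with $|X|=a$ such that the first inequality holds. Since $P(\pi(y)T\psi_{X,k})\leq C_y\|\psi_{X,k}\|_{r_0,N}$, the second again follows from Lemma~\ref{test}\,(a). This proves the claim.

By (\ref{two}) and Lemma~\ref{split}, there is $C_2\geq1$, independent of $k$ and $T$, with
\[
TD_{X,k}\psi_{X,k}=D_{X,k}T\psi_{X,k}\in C_2A^{-k/\theta}B^{p_1}+C_2A^kB^{p_m}.
\]
Given $t\geq1$, let $k\in\N$ be minimal with $2C_2A^{-k/\theta}\leq t^{-1}$. Then $A^k\leq A(2C_2t)^\theta$. By Lemma~\ref{test}\,(c), the function
\[
\varphi_t:=\frac{D_{X,k}\psi_{X,k}}{(D_{X,k}\psi_{X,k})(1)}
\]
satisfies (\ref{keyeq}) with $C:=A(2C_2)^{1+\theta}$.
\end{proof}

\noindent{\bf Proof of Theorem D.} For a continuous seminorm $p$ on $F$, write $\bar p(f):=\sup_gp(f(g))$. These seminorms on $E=C_0(G,F)$ are $G$-continuous, and each continuous seminorm on $E$ is dominated by one of them.

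Step 1. \emph{If $F$ has $\OO$, then so does $E$.} It suffices to consider sequences $(\bar p_n)$ with $p_1\leq p_2\leq\cdots$. Choose $q$ as in (\ref{omega}) for the sequence $(2p_n)$ on $F$, and let $C$ belong to given $m$ and $\theta$. Let $f\in B^{\bar q}$ and $t\geq1$. A partition of unity provides finitely many $g_j\in G$ and $0\leq\chi_j\in C_c(G)$ with $\sum_j\chi_j\leq1$ and
\[
\bar p_1\Big(f-\sum_j\chi_jf(g_j)\Big)\leq\frac1{2t}.
\]
Write $f(g_j)=x_j'+x_j''$ with $p_1(x_j')\leq\frac1{2t}$ and $p_m(x_j'')\leq Ct^\theta$. Then $f'':=\sum_j\chi_jx_j''$ satisfies $\bar p_m(f'')\leq Ct^\theta$ and $\bar p_1(f-f'')\leq t^{-1}$.

Step 2. \emph{If $E$ satisfies {\rm(I)} or {\rm(II)}, then $F$ has $\OO$.} Given $p_1\leq p_2\leq\cdots$ on $F$, apply Proposition~\ref{key} to $(\bar p_n)$. The resulting seminorm is dominated by $\bar q$ for some continuous seminorm $q$ on~$F$. For $x\in B^q$, the morphism $T\gamma:=\gamma(\cdot)x$ satisfies $\bar q\circ T\leq\|.\|_0$. Evaluating (\ref{keyeq}) at $1\in G$, we obtain $x\in t^{-1}B^{p_1}+Ct^\theta B^{p_m}$. This is (\ref{omega}).

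Steps 1 and 2, together with Theorem~C, prove (i). Combined with Theorem~A, they also prove (ii).

Step 3. \emph{Proof of {\rm(iii)}.} If $G$ is compact, then $\cR(G)$ is a Banach space and Theorem~C applies. Conversely, assume that the module $\cR(G)$ satisfies (I). Apply Proposition~\ref{key} with $p_n:=\|.\|_n$, and choose $b>0$ and $N\in\N$ with $q\leq b\|.\|_N$. Take $\theta:=1$ and $m:=2N+2$. For each $x\in G$, the morphism $T:=b^{-1}e^{-Nd(x)}\tau_x$ satisfies $q\circ T\leq\|.\|_N$, by (\ref{right}). Evaluating (\ref{keyeq}) at $x$ gives
\[
b^{-1}e^{-Nd(x)}\leq t^{-1}+Cte^{-(2N+2)d(x)}.
\]
For $t:=e^{(N+1)d(x)}$, this reads $e^{d(x)}\leq b(1+C)$. Thus $d$ is bounded and $G$ is compact.\Punkt

\head{Proof of Corollary E.} The topology of $s$ is defined by the norms $p_n(x):=\sup_{j\in\N}j^n|x_j|$. Suppose that (\ref{omega}) holds with some $q\leq bp_N$. Apply it to $b^{-1}j^{-N}$ times the $j$th unit vector, with $\theta=1$, $m=2N+2$ and $t=j^{N+1}$. The $j$th coordinate gives $j\leq b(1+C)$ for all $j$, which is absurd. So $s$ does not have $\OO$, and the first assertion follows from Theorem~D\,(i).

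The module $E=C_0(G,s)$ embeds as a closed submodule into the F-representation $H:=\prod_nE_{\bar p_n}$. By Remark~1 and Theorem~C, the map $\Pi\colon\cA(G)\times H\to H^\omega$ is continuous. Its restriction to $\cA(G)\times E$ takes values in $E^\omega$. If $E^\omega\to H^\omega$ were a topological embedding, this restriction would be continuous into $E^\omega$, contrary to the first assertion.\Punkt

\appendix
\section{Proofs of the lemmas in Section \ref{secprel}}

We write $\wt Y$ for the left invariant vector field associated with $Y\in\cg$.

\head{Proof of Lemma \ref{steps}.} Let $v\in E[r]$. For $Z\in\cg_\C$, we have $p(Z^kv)\leq(2|Z|)^kp^{(k)}(v)$. Hence $f(Z):=\sum_kZ^kv/k!$ is holomorphic for $|Z|<r/2$, and $p(f(Z))\leq\|v\|_{r,p}$. For real $X$ in this ball and $G$-continuous $p$, the $k$th Taylor remainder of $s\mapsto\pi(\exp sX)v$ at $s=1$ is at most $C|X|^kp^{(k)}(v)/k!$, which tends to~$0$. Thus $f(X)=\pi(\exp X)v$, and $E[r]\sub\wt E_n$ continuously if $1/n\leq r/2$.

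Conversely, let $n\in\N$. Choose $\delta<1/n$ so small that each $\wt Y$, written in the exponential chart, extends to a holomorphic vector field of length at most $2|Y|$ near the ball $|Z|\leq\delta$ in $\cg_\C$. If $v\in\wt E_n$ has the extension $f$, then $v$ is smooth and $Y_1\cdots Y_kv=(\wt Y_1\cdots\wt Y_kf)(0)$. Apply Cauchy's estimate $k$ times, lowering the radius by $\delta/k$ each time. This gives
\begin{equation}\label{cauchy}
p^{(k)}(v)\leq(2k/\delta)^k\sup_{|Z|\leq\delta}p(f(Z))\leq k!\,(2e/\delta)^k\sup_{|Z|\leq\delta}p(f(Z)).
\end{equation}
So $\wt E_n\sub E[\delta/(4e)]$ continuously. The two direct systems therefore have the same limit.\Punkt

\head{Proof of Lemma \ref{kernel}.} (a) We first estimate $\kappa_f$ itself, by the method of~\cite{CGT}. Write $f(z)=\int_\R\wh f(s)\cos(sz)\,ds$, where $\wh f$ is the suitably normalized Fourier transform. Shifting the contour of integration shows that
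\begin{equation}\label{fourier}
|\wh f^{\,(j)}(s)|\leq C_{c,j,N}|f|_{c,N}\,e^{-N|s|}\quad\mbox{for all $j\in\N_0$, $N\in\N$.}
\end{equation}
We have $L^{2j}f(L)=(-1)^j\int_\R\wh f^{\,(2j)}(s)\cos(sL)\,ds$. The operator $\cos(sL)$ is a contraction of $L^2(G)$, and by finite propagation speed it enlarges supports by a distance of at most $|s|$.

Fix an integer $l>\frac14\dim G$. A local parametrix of $\wt\Delta^l$ gives $\delta_1=u_0+\wt\Delta^lu_1$, where $\delta_1$ is the point mass at $1$ and $u_0,u_1\in L^2(G)$ are real and supported in $\{d\leq1\}$. Pairing the smooth kernel of $f(L)$ with the point masses at $x$ and $1$, we obtain
\[
\kappa_f(x)=\sum_{j,k\in\{0,1\}}\big\langle L^{2l(j+k)}f(L)u_j,\lambda(x)u_k\big\rangle_{L^2}.
\]
Consequently,
\begin{equation}\label{cgt}
|\kappa_f(x)|\leq C\sum_{j=0}^2\int_{|s|\geq d(x)-2}|\wh f^{\,(2lj)}(s)|\,ds,
\end{equation}
with $C$ independent of $f$ and $x$. By (\ref{fourier}) and (\ref{cgt}), the linear map $f\mapsto\kappa_f$ is continuous from $\cF_c$ to $\cR(G)$, for each $c>0$.

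To estimate derivatives, we add a variable to obtain a harmonic function, as is also done in \cite[Theorem~3.3]{GK}. Let $\mathcal H$ be the Banach space of bounded solutions of $\partial_s^2H=\wt\Delta H$ on $]{-c/2},c/2[\,\times\{d<1\}$. This equation is elliptic with analytic coefficients, so its solutions are real analytic \cite[Theorem~8.6.1]{Hor}. For $A\in\N$, consider the set of all $H\in\mathcal H$ with
\[
|(\wt Y_1\cdots\wt Y_kH)(0,1)|\leq A^{k+1}k!\quad\mbox{for all $k\in\N_0$ and $|Y_1|,\ldots,|Y_k|\leq1$.}
\]
These sets are absolutely convex, and closed by the interior elliptic estimates. They cover $\mathcal H$, by the argument which gave (\ref{cauchy}). By Baire's theorem, one of them is a $0$-neighbourhood. Hence there are $A$ and $C$ with
\begin{equation}\label{harm}
|(\wt Y_1\cdots\wt Y_kH)(0,1)|\leq CA^kk!\,\sup|H|
\end{equation}
for all $H\in\mathcal H$, $k\in\N_0$ and $|Y_j|\leq1$.

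For $|s|<c/2$, put $f^{[s]}(z):=\cosh(sz)f(z)$. The map $s\mapsto f^{[s]}$ is smooth into $\cF_{c/2}$, with $|f^{[s]}|_{c/2,N}\leq|f|_{c,N}$ and $\partial_s^2f^{[s]}=z^2f^{[s]}$. Multiplying a symbol by $z^2$ corresponds to applying $\wt\Delta$ to its kernel. So, for each $x\in G$, the function $H(s,g):=\kappa_{f^{[s]}}(xg)$ belongs to $\mathcal H$. By (\ref{fourier}) and (\ref{cgt}), we have $\sup|H|\leq C_N|f|_{c,N}e^{-Nd(x)}$. Now (\ref{harm}) yields
\[
|(\wt Y_1\cdots\wt Y_k\kappa_f)(x)|\leq C_NA^kk!\,|f|_{c,N}\,e^{-Nd(x)}.
\]
As $\kappa_f$ is symmetric, $(Y_1\cdots Y_k\kappa_f)(x)=(\wt Y_1\cdots\wt Y_k\kappa_f)(x^{-1})$. Since $A$ does not depend on $N$ or $f$, assertion (a) holds with $\rho(c):=1/(2A)$.

(b) Since $\kappa_f$ is symmetric and square integrable, the formula $f(L)u=u*\kappa_f$ extends to all $u\in L^2(G)$. The first identity thus follows from $(f_1f_2)(L)=f_2(L)f_1(L)$.

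For the second, let $\xi\in E'$ and $w(g):=\xi(\pi(g)v)$. Then $(\wt\Delta w)(g)=\xi(\pi(g)\Delta v)$, and each left invariant derivative of $w$ grows at most exponentially. Choose $\chi\in C_c^\infty(G)$ with $\int_G\chi(g^{-1})\,dg=1$, and put $\chi_R:={\bf1}_{\{d\leq R\}}*\chi$. Each left invariant derivative of $\chi_R$ is bounded uniformly in $R$, and $\chi_R=1$ on any given compact set for large $R$. By symmetry of $\wt\Delta$,
\[
\int_G\kappa_f\,\wt\Delta(\chi_Rw)\,dg=\int_G\kappa_{z^2f}\,\chi_Rw\,dg.
\]
Let $R\to\infty$. Dominated convergence gives $\xi(\Pi(\kappa_f,\Delta v))=\xi(\Pi(\kappa_{z^2f},v))$.

(c) For $t\leq1$, the functions $e_t$ are uniformly bounded on each horizontal strip, and they tend to $1$ locally uniformly. Hence $e_tf\to f$ in $\cF_{c/2}$, and the first assertion follows from (a) and (b).

The heat kernel satisfies $h_t\geq0$ and $\int_Gh_t\,dg\leq1$, and $\int_Gh_tu\,dg=(e_t(L)u)(1)\to u(1)$ for $u\in C_c^\infty(G)$. Thus $\int_Uh_t\,dg\to1$ for each identity neighbourhood~$U$. As $\wh{e_t}(s)$ is a constant multiple of $t^{-1/2}e^{-s^2/4t}$, (\ref{cgt}) shows that $h_t(x)\leq C_Ne^{-Nd(x)}$ for $d(x)\geq3$, uniformly in $t\leq1$. It follows that $\int_{G\setminus U}h_te^{Nd}\,dg\to0$ for all $N$ and $U$. In view of \ref{growth} and the continuity of the orbit map, $\Pi(h_t,v)\to v$.\Punkt

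\head{Proof of Lemma \ref{factor}.} Let $b:=1+\dim G+|\sum_j\tr(\ad X_j)X_j|$. Expanding $\Delta^j$ into words of length at most $2j$ and using $r\leq1$, we find
\[
p^{(k)}(\Delta^jv)\leq b^j(k+2j)!\,r^{-k-2j}\|v\|_{r,p}.
\]
Since $(k+2j)!\leq2^{k+2j}k!\,(2j)!$, this implies
\[
\|\Delta^jv\|_{r/4,p}\leq2\,(4b/r^2)^j(2j)!\,\|v\|_{r,p}.
\]
The assertions on $\cC_r$ follow if we choose $\ve$ with $\ve^2=r^2/(8b)$.

As in \cite{GKL}, we use the error function to define the even entire functions
\[
f_1(z):=2e^{-\ve z\erf(z)}\quad\mbox{and}\quad f_2(z):=1-f_1(z)\cosh(\ve z).
\]
In each horizontal strip, $z\erf(z)=z+O(e^{-x^2})$ as $x=\Repart z\to+\infty$. Hence $f_1(z)=O(e^{-\ve x})$ and $f_2(z)=O(e^{-2\ve x})$ there, so that $f_1,f_2\in\cF_\ve$. For $t>0$, the Gaussian factor makes the series in
\[
e_t=\sum_{j=0}^\infty\frac{\ve^{2j}}{(2j)!}\,z^{2j}e_tf_1+e_tf_2
\]
converge in $\cF_\ve$. By Lemma~\ref{kernel}\,(a) and (b), we get
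\[
\Pi(h_t,v)=\Pi(h_t*\alpha_r,\cC_rv)+\Pi(h_t*\beta_r,v).
\]
Letting $t\to0$ and using Lemma~\ref{kernel}\,(c) and (\ref{basic}), we obtain (\ref{fact}).\Punkt

\head{Proof of Lemma \ref{coord}.} Let $\cA_\R$ be the space of real-valued functions in $\cA(G)$. It is closed under right translations and, by (\ref{leib}), under pointwise products. By (\ref{stepcont}) and Lemma~\ref{kernel}\,(c), it is dense in the space of real-valued functions in $\cR(G)$. We claim that the linear map
\[
\cA_\R\to\R\times\cg^*,\qquad\gamma\mapsto\big(\gamma(1),\ X\mapsto(X\gamma)(1)\big)
\]
is onto. Let $(b,X)\in\R\times\cg$ annihilate its image. By right invariance, $b\gamma+X\gamma=0$ on $G$ for all $\gamma\in\cA_\R$. Applying this also to $\gamma^2$, we get $0=b\gamma^2+2\gamma X\gamma=-b\gamma^2$, whence $b=0$. Thus each $\lambda(\exp sX)$ is the identity on $\cA_\R$, and by density on $\cR(G)$. This forces $X=0$ and proves the claim.

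We can therefore choose $\phi_Y$ as required for $Y$ in a basis of $\cg$, and extend linearly. The finitely many functions chosen lie in $\cA[r_0]$ for some $r_0\in\,]0,1]$.\Punkt

{\small
\begin{thebibliography}{99}
\bibitem{BD} J. Bonet and P. Doma\'nski, \emph{Real analytic curves in Fr\'echet spaces and their duals}, Monatsh. Math. {\bf126} (1998), 13--36.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. {\bf17} (1982), 15--53.
\bibitem{DHV} A. Debrouwere, M. Huttener and J. Vindas, \emph{Quasinormability and property $(\Omega)$ for spaces of smooth and ultradifferentiable vectors associated with Lie group representations}, arXiv:2403.08296.
\bibitem{Gar} L. G\aa rding, \emph{Vecteurs analytiques dans les repr\'esentations des groupes de Lie}, Bull. Soc. Math. France {\bf88} (1960), 73--93.
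\bibitem{GK} H. Gimperlein and B. Kr\"otz, \emph{A sharp analytic Dixmier--Malliavin theorem}, arXiv:2612.18204.
\bibitem{GKL} H. Gimperlein, B. Kr\"otz and C. Lienau, \emph{Analytic factorization of Lie group representations}, J. Funct. Anal. {\bf262} (2012), 667--681.
\bibitem{GKS} H. Gimperlein, B. Kr\"otz and H. Schlichtkrull, \emph{Analytic representation theory of Lie groups: general theory and analytic globalizations of Harish-Chandra modules}, Compos. Math. {\bf147} (2011), 1581--1607; numbering as in arXiv:1002.4345.
\bibitem{COR} H. Gimperlein, B. Kr\"otz and H. Schlichtkrull, \emph{Corrigendum} to \cite{GKS}, Compos. Math. {\bf153} (2017), 214--217.
\bibitem{Glo} H. Gl\"ockner, \emph{Continuity of LF-algebra representations associated to representations of Lie groups}, Kyoto J. Math. {\bf53} (2013), 567--595; arXiv:1203.3418.
\bibitem{Goo} R. Goodman, \emph{Analytic and entire vectors for representations of Lie groups}, Trans. Amer. Math. Soc. {\bf143} (1969), 55--76.
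\bibitem{Hor} L. H\"ormander, ``The Analysis of Linear Partial Differential Operators~I,'' Springer, 1983.
\bibitem{Nel} E. Nelson, \emph{Analytic vectors}, Ann. of Math. {\bf70} (1959), 572--615.
\bibitem{Vog} D. Vogt, \emph{Fr\'echetr\"aume, zwischen denen jede stetige lineare Abbildung beschr\"ankt ist}, J. Reine Angew. Math. {\bf345} (1983), 182--200.
\end{thebibliography}}
\end{document}
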